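\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wn}[1]{[\![#1]\!]}

\begin{document}

\title[Dimension-free gradient H\"older exponents]{Dimension-free gradient H\"older exponents for $p$-Laplacian type equations in non-divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the gradient of a viscosity solution of
$$-|Du|^\gamma\left(\Delta u+(p-2)\Delta_\infty^N u\right)=f\in L^\infty\cap C$$
is H\"older continuous with an exponent independent of the dimension, for all $p>1$ and $\gamma>-1$. For $p\geq2$ the exponent is $\min\{c/(p-1),1/(1+\gamma)\}$ with an absolute constant $c>0$, and it is optimal whenever it equals $1/(1+\gamma)$. In particular, the exponent predicted by the $C^{p'}$-regularity conjecture is correct up to an absolute factor. We also prove the conjecture itself for $2<p\leq2.1$ in every dimension.
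\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a domain, $n\geq2$, and let $p>1$, $\gamma>-1$. This paper is concerned with the H\"older exponent of the gradient of viscosity solutions of
\begin{equation}\label{eq}
-|Du|^\gamma\Delta_p^Nu=f\qquad\text{in }\Omega,
\end{equation}
where $f$ is bounded and continuous and
$$\Delta_p^Nu=\Delta u+(p-2)\Delta_\infty^Nu,\qquad \Delta_\infty^Nu=|Du|^{-2}D^2u\,Du\cdot Du .$$
The choice $\gamma=p-2$ gives the $p$-Poisson equation $-\Delta_pu=f$.

Attouchi and Ruosteenoja \cite[Theorem 1.1]{AR} proved that solutions of \eqref{eq} are locally $C^{1,\alpha}$ for some $\alpha=\alpha(p,n,\gamma)>0$. This followed work of Imbert and Silvestre \cite{IS} on fully nonlinear equations and of Attouchi, Parviainen and Ruosteenoja \cite{APR} on the case $\gamma=0$. There are two obstructions to a large exponent. First, for $\gamma>0$ the function $|x|^{1+1/(1+\gamma)}$ solves \eqref{eq} with constant $f$, so $\alpha\leq1/(1+\gamma)$. Second, $p$-harmonic functions solve \eqref{eq} with $f=0$. The classical proofs of their $C^{1,\alpha}$ regularity \cite{Ur,DB,Le,To} give an exponent that depends on $n$ and $p$ in an unspecified way. The $C^{p'}$-regularity conjecture states that for $\gamma=p-2>0$ only the first obstruction matters, so that $\alpha=1/(p-1)$.

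In the plane, Iwaniec and Manfredi \cite{IM} found the optimal exponent for $p$-harmonic functions (see \cite{STU} for uniform estimates), and Ara\'ujo, Teixeira and Urbano \cite{ATU1} proved the conjecture. For $n\geq3$ there has been recent progress at both ends of the range of $p$. Lee and Lee \cite{LL} proved the conjecture for $2<p<2+\epsilon(n)$, and Oh \cite{Oh} showed that the planar exponent is the optimal one for $p$-harmonic functions in a range of the same form. Ma, Wang and Zhu \cite{MWZ} proved the conjecture for $p\geq p_*(n)$, together with a Liouville theorem for growth of order $1+B/(p-1)$ when $p\geq p_*(n,B)$. All these ranges depend on the dimension, so the results give no information for a fixed $p$ as $n\to\infty$. Apart from perturbation arguments of Cordes type \cite{Co} for $p$ near $2$, we know of no earlier lower bound for the exponent that is uniform in $n$.

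Our first result removes the dimension from the exponent in \cite[Theorem 1.1]{AR}, in the whole range of $p$ and $\gamma$, and quantifies the dependence on both parameters.

\begin{theorem}\label{th1}
For every $p_0>1$ there is a constant $c_0\in(0,p_0-1)$, depending only on $p_0$, with the following property. Let $n\geq2$, $p\geq p_0$, $\gamma>-1$ and $f\in L^\infty(\Omega)\cap C(\Omega)$. Then every viscosity solution $u$ of \eqref{eq} belongs to $C^{1,\alpha}_{\rm loc}(\Omega)$ with
$$\alpha=\min\left\{\frac{c_0}{p-1},\ \frac1{1+\gamma}\right\}.$$
If $\Omega=B_1$, then
\begin{equation}\label{est}
[Du]_{C^{0,\alpha}(B_{1/2})}\leq C(n,p,\gamma,\alpha)\left(\|u\|_{L^\infty(B_1)}+\|f\|_{L^\infty(B_1)}^{1/(1+\gamma)}\right).
\end{equation}
\end{theorem}

Thus the optimal exponent is exactly $1/(1+\gamma)$, in all dimensions at once, as soon as $1+\gamma\geq(p-1)/c_0$.

The proof rests on a Liouville theorem for $p$-harmonic functions, Theorem \ref{liouville}. The De Giorgi and Krylov--Safonov estimates depend on the dimension, and we use maximum principles in their place. The main step, Lemma \ref{flat}, shows that an entire solution with a weighted Hessian bound stays close to its tangent planes on a much larger scale than that bound predicts. We then build a cutoff function out of the solution itself, whose second derivatives have a trace bounded from above independently of $n$ (Lemma \ref{cutoff}). With this cutoff, flatness improves the Hessian bound.

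We do not compute $c_0$. Near $p=2$, a different argument gives explicit exponents.

\begin{theorem}\label{th2}
Let $n\geq2$, $|p-2|\leq\frac1{10}$, $\gamma>-1$ and $f\in L^\infty(\Omega)\cap C(\Omega)$. Then the conclusions of Theorem \ref{th1} hold for every $\alpha>0$ such that
$$\alpha<1-\tfrac9{10}|p-2|\qquad\text{and}\qquad\alpha\leq\frac1{1+\gamma}.$$
In particular, the optimal exponent $1/(1+\gamma)$ is attained if $\gamma>0$ and $\gamma\geq|p-2|$.
\end{theorem}

Here we expand the rescalings of an entire solution in Hermite polynomials and follow the quadratic term across scales. The case $\gamma=p-2$ of the two theorems gives the following.

\begin{corollary}\label{cor}
Let $n\geq2$ and $p>2$, and let $u\in W^{1,p}_{\rm loc}(\Omega)$ be a weak solution of $-\Delta_pu=f\in L^\infty(\Omega)$. Then $u\in C^{1,c/(p-1)}_{\rm loc}(\Omega)$, where $c>0$ is an absolute constant. If $p\leq2.1$, then $u\in C^{1,1/(p-1)}_{\rm loc}(\Omega)$.
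\end{corollary}

The full conjecture would be $c=1$, and we do not prove it. Within their dimension-dependent ranges of $p$, the results of \cite{LL,Oh,MWZ} on $p$-harmonic functions are stronger than ours.

Section \ref{prel} collects known facts and reduces both theorems to Liouville properties. Theorem \ref{th1} is proved in Section \ref{sec3}, with the proof of Lemma \ref{flat} postponed to Appendix \ref{app}. Theorem \ref{th2} and Corollary \ref{cor} are proved in Section \ref{sec4}.

\section{Preliminaries and reduction to a Liouville property}\label{prel}

For matrices and tensors, $|\cdot|$ is the Hilbert--Schmidt norm, and $X:Y=\tr(X^TY)$. For a unit vector $e$ we put $a(e)=I+(p-2)e\otimes e$.

Viscosity solutions of \eqref{eq} are understood as in \cite[Section 2]{AR}. Besides scaling, we use only two of their properties. The usual viscosity inequalities hold for test functions with nonzero gradient at the contact point. Moreover, by \cite[Theorem 1.1]{AR}, solutions are locally $C^{1,\alpha}$ and satisfy \eqref{est} for some $\alpha=\alpha(p,n,\gamma)>0$.

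We also need the following standard facts.
\begin{enumerate}
\item[(P1)] $p$-harmonic functions satisfy interior $C^{1,\alpha}$ estimates for some $\alpha(n,p)>0$ \cite{DB,Le,To}, and are smooth where their gradient does not vanish. A locally bounded sequence of them has a subsequence converging in $C^1_{\rm loc}$ to a $p$-harmonic function, and smoothly away from the critical set of the limit.
\item[(P2)] A continuous function $u$ is $p$-harmonic if and only if it satisfies the viscosity inequalities for $\Delta_p^Nu=0$ for all test functions with nonzero gradient at the contact point \cite{JLM}.
\item[(P3)] If $\varphi\in C^2$ touches a $p$-harmonic function $u$ from above at $y$, then $a(e):D^2\varphi(y)\geq0$ for some unit vector $e$, with $e=Du(y)/|Du(y)|$ if $Du(y)\neq0$.
\end{enumerate}
If (P3) failed at a critical point, then $\varphi+\delta|\cdot-y|^2$ would be $p$-superharmonic near $y$ for small $\delta>0$ by \cite{JLM}, contradicting the comparison principle.

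The next lemma is a version of a known transfer principle; compare \cite{ART,APR,ATU2,MWZ}.

\begin{lemma}\label{transfer}
Let $\alpha\in(0,1)$ and $\alpha(1+\gamma)\leq1$. Assume that every $p$-harmonic function $h$ in $\R^n$ with $|Dh(x)|\leq C(1+|x|)^\alpha$ is affine. Then viscosity solutions of \eqref{eq} are locally $C^{1,\alpha}$ and satisfy \eqref{est}.
\end{lemma}

\begin{proof}
For $0<\rho\leq1$ let $\omega(\rho)$ be the supremum of $\sup_{B_\rho}|Du-Du(0)|$ over all solutions in $B_1$ with $|Du|\leq1$ and $|f|\leq1$. By \cite[Theorem 1.1]{AR} and scaling, it suffices to show that $\omega(\rho)\rho^{-\alpha}$ is bounded.

If it is not, there are $\rho_j\to0$ such that, with $\omega_j=\omega(\rho_j)$,
$$\omega_j\rho_j^{-\alpha}\to\infty,\qquad\omega(\rho)\leq2\omega_j(\rho/\rho_j)^\alpha\quad\text{for }\rho_j\leq\rho\leq1.$$
Take solutions $u_j$ as above with $\sup_{B_{\rho_j}}|Du_j-Du_j(0)|\geq\omega_j/2$, and set
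$$q_j=\frac{Du_j(0)}{\omega_j},\qquad v_j(y)=\frac{u_j(\rho_jy)-u_j(0)}{\rho_j\omega_j}-q_j\cdot y.$$
Then
\begin{equation}\label{blow}
Dv_j(0)=0,\qquad\sup_{B_1}|Dv_j|\geq\tfrac12,\qquad|Dv_j(y)|\leq2\max\{1,|y|\}^\alpha.
\end{equation}
The function $v_j+q_j\cdot y$ solves \eqref{eq} with a right hand side bounded by $\rho_j\omega_j^{-1-\gamma}$, which tends to zero. If $(q_j)$ has a bounded subsequence, then by \cite[Theorem 1.1]{AR} and (P2) a subsequence of these functions converges in $C^1_{\rm loc}$ to an entire $p$-harmonic function. The limit is affine by assumption, contrary to \eqref{blow}.

Otherwise we may assume that $|q_j|\to\infty$ and $q_j/|q_j|\to e$. On each fixed ball and for large $j$, $v_j$ is a viscosity solution of a linear equation $a_j(y):D^2v_j=g_j$ with continuous data, where $a_j\to a(e)$ uniformly and
$$|g_j(y)|\leq\rho_j\omega_j^{-1}|Du_j(\rho_jy)|^{-\gamma}.$$
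Since $\omega_j\leq|Du_j(\rho_jy)|\leq1$ on this ball, $|g_j|\leq\max\{\rho_j\omega_j^{-1},\rho_j\omega_j^{-1-\gamma}\}\to0$. By the interior $C^{1,\alpha}$ estimate \cite[Theorem 8.3]{CC}, a subsequence converges in $C^1_{\rm loc}$ to an entire solution of $a(e):D^2v=0$ with subquadratic growth. Such a solution is affine, which again contradicts \eqref{blow}.
\end{proof}

We end this section with some identities. Let $u$ be $p$-harmonic and $P=p-1$. On $\{Du\neq0\}$ we write
$$A=|Du|,\qquad\nu=\frac{Du}A,\qquad w=\log A,\qquad\Pi=I-\nu\otimes\nu,$$
$$\sigma=a(\nu)^{1/2}=\Pi+\sqrt P\,\nu\otimes\nu,\qquad F=\frac{|\sigma D^2u\,\sigma|}{A}.$$
Since $D\nu=\Pi D^2u/A$ and $Dw=D^2u\,\nu/A$,
\begin{equation}\label{F}
F^2=|D\nu\,\sigma|^2+P|\sigma Dw|^2.
\end{equation}
Let $\mathcal L=a(\nu):D^2+b\cdot D$ with $b=2(p-2)\Pi Dw$. The equation $a(\nu):D^2u=0$, its derivative, and the chain rule give
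\begin{equation}\label{lin}
\mathcal Lu=0,\qquad\mathcal L(Du)=0,\qquad\mathcal Lw=|D\nu\,\sigma|^2-|\sigma Dw|^2.
\end{equation}
In particular,
\begin{equation}\label{sub}
a(\nu):D^2w\geq F^2-3p|\sigma Dw|^2.
\end{equation}

\section{Dimension-free H\"older regularity of the gradient}\label{sec3}

In this section and in the appendix, $p\geq p_0>1$. \emph{Unless stated otherwise, the positive constants $c$, $C$ depend only on $p_0$.} They depend neither on $n$ nor on $p$. We often use that $P\geq c$ and $p\leq CP$.

\begin{theorem}\label{liouville}
There is $N_0=N_0(p_0)\geq2/(p_0-1)$ with the following property. If $N\geq N_0$, $u$ is $p$-harmonic in $\R^n$, and $|Du|^{NP-1}|D^2u|$ is bounded on $\{Du\neq0\}$, then $u$ is affine.
\end{theorem}

Throughout the proof of this theorem we put
$$\alpha=\frac1{NP}\leq\frac12,\qquad r=A^{1/\alpha}.$$
Let $\mathcal H$ be the class of $p$-harmonic functions in $\R^n$ such that $Fr\leq1$ on $\{A>0\}$. It is invariant under rigid motions, addition of constants, change of sign, and the scaling $u\mapsto\rho^{-1-\alpha}u(\rho\,\cdot)$. We will show that, for large $N$, every $u\in\mathcal H$ satisfies the better bound $Fr\leq C/N$.

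\subsection{Deviations from tangent planes}
For $A(x)>0$ define
$$|z|_x=\sqrt P\,|\sigma(x)^{-1}z|=\big((z\cdot\nu(x))^2+P|\Pi(x)z|^2\big)^{1/2},$$
$$Z(x,y)=u(y)-u(x)-Du(x)\cdot(y-x).$$
We have
\begin{equation}\label{norms}
c|z|\leq|z|_x\leq C\sqrt P|z|,\qquad\big||z|_x-|z|_y\big|\leq C\sqrt P\,|\nu(x)-\nu(y)|\,|z|.
\end{equation}
For $u\in\mathcal H$, the definition of $F$ and \eqref{F} give, at the point $x$,
\begin{equation}\label{der}
|z\cdot Dr|\leq N|z|_x,\qquad|D\nu\,z|\leq\frac{F|z|_x}{\sqrt P},\qquad|D^2u\,z\cdot z|\leq\frac{AF|z|_x^2}P.
\end{equation}
Hence $r$ is Lipschitz in $\R^n$, uniformly in $u\in\mathcal H$. By (P1), the set of $u\in\mathcal H$ with $u(0)=0$ and $A(0)=1$ is compact in $C^1_{\rm loc}$.

\begin{lemma}\label{local}
There is $c_1=c_1(p_0)\in(0,1)$ such that, if $u\in\mathcal H$, $A(x)>0$ and $|y-x|_x\leq c_1r(x)/N$, then
$$\tfrac12r(x)\leq r(y)\leq2r(x),\qquad|Z(x,y)|\leq\frac{A(x)}{NP}|y-x|_x.$$
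Consequently, for all $x,y$ with $A(y)>0$,
\begin{equation}\label{static}
r(y)\leq\max\{2r(x),\ CN|y-x|_y\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $z=y-x$ and let $x'$ move along the segment from $x$ to $y$. As long as $\frac12r(x)\leq r(x')\leq2r(x)$ and $|z|_{x'}\leq2|z|_x$, we have $F(x')\leq2/r(x)$, and \eqref{der} gives
$$|r(x')-r(x)|\leq2c_1r(x),\qquad\sqrt P\,|\nu(x')-\nu(x)|\leq4c_1/N.$$
For small $c_1$, these bounds and \eqref{norms} make the assumed inequalities strict, so they hold on the whole segment. Taylor's formula then gives $|Z|\leq8A(x)|z|_x^2/(Pr(x))$. Exchanging $x$ and $y$ in the first assertion yields \eqref{static}.
\end{proof}

The key lemma extends flatness from the scale $r/N$ to an exponentially larger one.

\begin{lemma}\label{flat}
For every $\eta\in(0,1)$ there are $\beta>0$ and $N_1$, depending only on $p_0$ and $\eta$, such that for $N\geq N_1$, $u\in\mathcal H$ and $A(x)>0$,
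$$|Z(x,y)|\leq\frac\eta PA(x)|y-x|_x\qquad\text{whenever }|y-x|_x\leq e^{\beta N}r(x).$$
\end{lemma}

The proof is given in Appendix \ref{app}.

\subsection{Rescaling and a cutoff function}
Let $u\in\mathcal H$ with $u(0)=0$ and $Du(0)=e_1$. We write $y=(y_1,y_\perp)\in\R\times\R^{n-1}$ and use the anisotropic rescaling that also appears in \cite{MWZ}:
$$T=\operatorname{diag}(1,P^{-1/2},\dots,P^{-1/2}),\qquad\bar y=NTy,\qquad u(\bar y)=N\Big(y_1+\frac{v(y)}P\Big).$$
Then $Dv(0)=0$ and $Du(\bar y)=J(Dv(y))$, where $J(q)=(1+q_1/P,\,q_\perp/\sqrt P)$. Where $|Dv|$ is small, $v$ is smooth and solves $M(Dv):D^2v=0$, with
$$M(q)=\frac1PT^{-1}a\Big(\frac{J(q)}{|J(q)|}\Big)T^{-1}=I+\frac{p-2}P(k\otimes k-e_1\otimes e_1),\qquad k=\frac{(1+q_1/P,\,q_\perp)}{|J(q)|}.$$
For $|q|\leq c$, the first two derivatives of $k(q)$ and of $P\log|J(q)|$ in unit directions are bounded by $C$. Hence we can fix $\delta_0=\delta_0(p_0)\in(0,1)$ such that, for $|q|,|q'|\leq\delta_0$,
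\begin{equation}\label{M}
\begin{gathered}
\tfrac12\leq|J(q)|\leq2,\qquad\tfrac34I\leq M(q)\leq2I,\qquad|M(q)^{1/2}-M(q')^{1/2}|\leq C|q-q'|,\\
|DM(q)[h]|\leq C|h|,\qquad|D^2M(q)[h,h']|\leq C|h||h'|.
\end{gathered}
\end{equation}

Let $L=M(Dv):D^2$ and $W(y)=Pw(\bar y)$. The following estimates hold on $\{|Dv|\leq\delta_0\}$. Differentiating the equation and using \eqref{M}, we get $|L(Dv)|\leq C|D^2v|^2$ and $|L(D^2v)|\leq C|D^2v||D^3v|+C|D^2v|^3$. After decreasing $\delta_0$,
\begin{equation}\label{boch}
|D^2v|^2\leq L|Dv|^2\leq C|D^2v|^2,\qquad L|D^2v|^2\geq|D^3v|^2-C|D^2v|^4.
\end{equation}
Consider the Bernstein function $Q=(256\delta_0^2+|Dv|^2)|D^2v|^2$. The cross term in $LQ$ is at most $16\delta_0|D^2v|^2|D^3v|\leq256\delta_0^2|D^3v|^2+\frac14|D^2v|^4$ in absolute value. Decreasing $\delta_0$ for the last time, we obtain
\begin{equation}\label{bern}
LQ\geq\tfrac12|D^2v|^4\geq Q^2.
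\end{equation}
The change of variables gives $r(\bar y)=e^{NW(y)}$ and $NF(\bar y)=|M^{1/2}D^2vM^{1/2}|/|J|$, as well as $LW=N^2a(\nu):D^2w$ and $MDW\cdot DW=PN^2|\sigma Dw|^2$. So $Fr\leq1$ and \eqref{sub} imply
\begin{equation}\label{W}
|DW|\leq C|D^2v|\leq CNe^{-NW},\qquad LW\geq c|D^2v|^2-C|DW|^2.
\end{equation}

The usual cutoff $|y|^2$ has Laplacian $2n$. The next lemma provides a substitute.

\begin{lemma}\label{cutoff}
Let $\eta\in(0,\delta_0)$ be small depending on $p_0$, and let $N$ be large depending on $p_0$ and $\eta$. There is a continuous function $S:\R^n\to[0,1]$ such that $S(0)\leq\frac14$, the set $\{S<1\}$ is bounded, and the following hold whenever $S(y)<1$.
\begin{enumerate}
\item[(a)] $\osc_{B_3(y)}v\leq C\eta$.
\item[(b)] $A(\bar y')\leq1+\frac1{4P}$ for $|y'-y|\leq1$.
\item[(c)] For each $|q|\leq\delta_0$ there is a smooth function $\psi$ touching $S$ from above at $y$, with $|D\psi(y)|\leq4$ and $M(q):D^2\psi(y)\leq C$.
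\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta$ be given by Lemma \ref{flat}, and let $K\geq\max\{1,4/\beta\}$ be large depending on $p_0$ and $\eta$. On the closed set $\{|Dv|\leq\eta\}$ put $h=\frac14e^{-KW}$ and $g=\eta^{-2}|Dv|^2+h$. Define
$$S(y)=\min\Big\{1,\ \frac{|y|^2}n+\min_{\{x:\,|Dv(x)|\leq\eta\}}\big(g(x)+|y-x|^2\big)\Big\}.$$
This function is continuous, $S(0)\leq g(0)=\frac14$, and $\{S<1\}\subset B_{\sqrt n}$. Let $S(y)<1$ and let $x$ be a minimizer. Then
$$|Dv(x)|<\eta,\qquad|y-x|<1,\qquad h(x)<1,\qquad W(x)>-2/K,\qquad Dg(x)=2(y-x).$$

(a) For $y'\in B_4(x)$ and large $N$,
$$|\bar y'-\bar x|_{\bar x}=N|M(Dv(x))^{-1/2}(y'-x)|\leq5N\leq e^{\beta N/2}\leq e^{\beta N}r(\bar x).$$
Lemma \ref{flat} gives $|v(y')-v(x)-Dv(x)\cdot(y'-x)|=\frac PN|Z(\bar x,\bar y')|\leq C\eta$, and (a) follows.

(b) Suppose that $A(\bar y')>1+\frac1{4P}$. Then $r(\bar y')\geq e^{cN}$. Choose a unit vector $z$ with $Tz=\ell\nu(\bar y')$, where $0<\ell\leq C$. For large $N$, Lemma \ref{local} applies at $\bar y'$ to the increment $\bar z$, and gives $u(\bar y'+\bar z)-u(\bar y')\geq(1+\frac1{8P})N\ell$. Since $\ell^2=z_1^2+|z_\perp|^2/P$,
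$$v(y'+z)-v(y')\geq P(\ell-z_1)+\frac\ell8\geq\frac{|z_\perp|^2}{2\ell}+\frac\ell8\geq\max\Big\{\frac{|z_\perp|}2,\frac{|z_1|}8\Big\}\geq\frac1{12}.$$
This contradicts (a) if $\eta$ is small.

(c) We first show that $Lg(x)\leq C$. By \eqref{boch} and \eqref{W},
$$Lg\leq(C\eta^{-2}-cKh)|D^2v|^2+C\frac{|Dh|^2}h.$$
If $W(x)\leq1/K$, then $h(x)\geq1/12$. Also $|Dh(x)|\leq2+2\eta^{-1}|D^2v(x)|$, because $|Dg(x)|\leq2$. Hence $Lg(x)\leq C+(C\eta^{-2}-cK)|D^2v(x)|^2\leq C$ for large $K$. If $W(x)>1/K$, then \eqref{W} gives $Lg(x)\leq C(\eta^{-2}+K^2)N^2e^{-2N/K}\leq1$ for large $N$.

Now let $B=M(Dv(x))^{1/2}M(q)^{-1/2}$ and, for small $z$,
$$\psi(y+z)=\frac{|y+z|^2}n+g(x+Bz)+|y-x+(I-B)z|^2.$$
Then $\psi$ touches $S$ from above at $y$, and $D\psi(y)=2y/n+2(y-x)$. Finally, by \eqref{M},
\[
M(q):D^2\psi(y)=\frac2n\tr M(q)+Lg(x)+2\big|M(q)^{1/2}-M(Dv(x))^{1/2}\big|^2\leq C.\qedhere
\]
\end{proof}

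\subsection{Proof of the Liouville theorem}
We first turn small oscillation into a small gradient. Statements of this kind go back to Savin \cite{Sa}, and a dimension-dependent gradient estimate for the rescaled equation is proved in \cite{MWZ} by doubling variables. We also use the method of Ishii and Lions \cite{IL}. The vertex of the cone is shifted so that Lemma \ref{cutoff}(b) keeps the maximum away from it, and no preliminary H\"older estimate is needed.

\begin{lemma}\label{lip}
If $\eta$ is small and $N$ is large, both depending only on $p_0$, then $|Dv|\leq\delta_0/2$ on $\{S\leq\frac12\}$.
\end{lemma}

\begin{proof}
Let $\omega(d)=\frac{\delta_0}2(d-d^2/8)$ for $0\leq d\leq2$, and let $m=\delta(S-\frac12)_+^3$ with a small $\delta=\delta(p_0)>0$. It suffices to show that
$$\Phi(y,y')=v(y)-v(y')-m(y)-\omega\big(|y-y'-m(y)e_1|\big)\leq0$$
on the compact set $\{S(y)\leq\frac34,\ |y-y'|\leq1\}$. Suppose that $\Phi$ has a positive maximum at $(y,y')$. If $\eta$ is small compared with $\delta$ and $\delta_0$, Lemma \ref{cutoff}(a) shows that $S(y)<\frac34$ and $|y-y'|<1$.

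Write $z=y-y'$, $m=m(y)$ and $d=|z-me_1|$. We claim that $d>c_2m$ for a small $c_2=c_2(p_0)$. Otherwise $m>0$, since $\Phi>0$, and we have $m/2\leq z_1\leq2m$ and $|z_\perp|\leq c_2m$. Then $|Tz|\leq z_1+c_2^2m/P$, and Lemma \ref{cutoff}(b) gives
$$v(y)-v(y')\leq P\Big(\Big(1+\frac1{4P}\Big)|Tz|-z_1\Big)\leq\frac m2+Cc_2^2m\leq m.$$
This contradicts $\Phi>0$ and proves the claim.

Since $\omega'<1$, $\Phi$ is decreasing in $m$. So the local maximum persists when the function $m$ is replaced by $\tilde m=\delta(\psi-\frac12)^3_+$, with $\psi$ from Lemma \ref{cutoff}(c). Note that $|D\tilde m(y)|^2\leq C\delta m$. With $e=(z-me_1)/d$, the first order conditions are
$$q':=Dv(y')=\omega'(d)e,\qquad q:=Dv(y)=q'+(1-q'_1)D\tilde m(y).$$
Thus $|q|,|q'|<\delta_0$, and $v$ is smooth near both points. We now take the function $\psi$ that corresponds to this $q$, so that $M(q):D^2\tilde m(y)\leq C\delta$.

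Put $\Sigma=M(q)^{1/2}$ and $\Sigma'=M(q')^{1/2}$. Let $\hat e$ be a unit vector with $\Sigma'\hat e$ parallel to $e$, and let $O=I-2\hat e\otimes\hat e$. The derivative of $y-y'-\tilde m(y)e_1$ in the direction $(\Sigma e_i,\Sigma'Oe_i)$ is the $i$th column of $2(\Sigma'\hat e)\otimes\hat e+\mathcal E$, where
$$\mathcal E=\Sigma-\Sigma'-e_1\otimes\Sigma D\tilde m,\qquad|\mathcal E|^2\leq C\delta m.$$
Sum the second derivatives of $\Phi$ in these $n$ directions. The terms containing $D^2v$ vanish by the equation, and for small $\delta$ we obtain
$$0\geq|\omega''|\big(2|\Sigma'\hat e|-|\mathcal E|\big)^2-\frac{\omega'}d|\mathcal E|^2-C\delta\geq\frac{\delta_0}8-C\delta>0,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
Let $u\in\mathcal H$ and $v$ be as above. Suppose that $(\frac12-S)^2Q$ has a positive maximum over the compact set $\{S\leq\frac12\}$ at $y$. By Lemma \ref{lip} we may take $\psi$ from Lemma \ref{cutoff}(c) with $q=Dv(y)$. Put $\chi=\frac12-\psi$. Then $\log Q+2\log\chi$ has a local maximum at $y$. At this point $DQ/Q=-2D\chi/\chi$, and \eqref{bern} gives
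$$0\geq\frac{LQ}Q+\frac{2L\chi}\chi-\frac{6MD\chi\cdot D\chi}{\chi^2}\geq Q-\frac C{\chi^2}.$$
So the maximum is at most $C$. Since $S(0)\leq\frac14$, it follows that $NF(0)=|D^2v(0)|\leq C$. By the invariances of $\mathcal H$, we have $Fr\leq C/N\leq\frac12$ on $\{A>0\}$ for every $u\in\mathcal H$, provided that $N\geq N_0(p_0)$.

If $u$ is as in the theorem and is not affine, then $0<\sup Fr<\infty$. A constant multiple of $u$ satisfies $\sup Fr=1$, which we have just shown to be impossible.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}
In this subsection constants may depend on $n$ and $p$. For a $p$-harmonic function $h$, write $A=|Dh|$ and $H=|D^2h|/A$ on $\{A>0\}$. Call $k\geq1$ \emph{admissible} if there is $C_k$ such that $H(0)A(0)^k\leq C_k$ for all $p$-harmonic $h$ in $B_1$ with $A\leq1$ and $A(0)>0$. Any number larger than an admissible one is admissible. If $1/k$ is the exponent in (P1), then $k$ is admissible, by the Schauder estimates on a ball of radius comparable to $A(0)^k$. Let $k_*$ be the infimum of the admissible numbers. We claim that
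\begin{equation}\label{kstar}
k_*<N_0P.
\end{equation}

Suppose not, and let $k_\pm=k_*\pm1/j$ for $j\geq1$. Since $k_-$ is not admissible, there is a function $h$ as above with $H(0)A(0)^{k_-}\geq j$. Put
$$\varrho=A^{k_-}\min\{1,A/A(0)\}^{2/j}\leq1.$$
The supremum of $(1-|x|)H\varrho$ over $B_1\cap\{A>0\}$ is at least $j$, and it is finite because $k_+$ is admissible. Choose $x_j$ where at least half of it is attained, and let
$$h_j(y)=\frac{H(x_j)}{A(x_j)}\Big(h\Big(x_j+\frac y{H(x_j)}\Big)-h(x_j)\Big).$$
Then $|Dh_j(0)|=|D^2h_j(0)|=1$, and
$$|D^2h_j|\leq4\max\big\{|Dh_j|^{1-k_-},|Dh_j|^{1-k_+}\big\}\qquad\text{in }B_{j/4}\cap\{Dh_j\neq0\}.$$
In particular $|Dh_j(y)|\leq1+4|y|$ in $B_{j/4}$. By (P1), a subsequence converges to an entire $p$-harmonic function $u$ with $|D^2u(0)|=1$ and $|Du|^{k_*-1}|D^2u|\leq4$ on $\{Du\neq0\}$. This contradicts Theorem \ref{liouville} with $N=k_*/P$, and proves \eqref{kstar}.

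Set $c_0=1/N_0$, and let $\alpha$ now be the exponent in Theorem \ref{th1}. By \eqref{kstar} there is an admissible $k$ with $\alpha k<1$. Let $h$ be $p$-harmonic in $\R^n$ with $|Dh(x)|\leq C(1+|x|)^\alpha$. At a point $x$ with $A(x)>0$, rescaling from $B_R(x)$ gives $H(x)A(x)^k\leq CR^{\alpha k-1}$ for all large $R$. Hence $h$ is affine, and Lemma \ref{transfer} completes the proof.\qed

\section{Explicit exponents for $p$ close to 2}\label{sec4}

The argument of this section is a Gaussian version of the weighted $L^2$ method of Cordes \cite{Co}. The role of the quadratic part of the solution, and of the extreme eigenvalues of its Hessian, is also central in \cite{LL,Oh}. We write $\E$ for the integral with respect to the standard Gaussian measure on $\R^n$, and $\|\cdot\|$ for the corresponding $L^2$ norm.

\begin{lemma}\label{chaos}
Let $q(x)=\frac12\sum_i\lambda_i(x_i^2-1)$ and $d=\frac12(\max_i\lambda_i-\min_i\lambda_i)$. Then
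$$d\leq\|q\|\qquad\text{and}\qquad d\,\E|q|\leq0.71\|q\|^2.$$
\end{lemma}

\begin{proof}
We first note that for $a\geq0$ and $b\in\R$,
\begin{equation}\label{cos}
\frac1{2\pi}\int_0^{2\pi}|a\cos\vartheta+b|\,d\vartheta\leq\Big(\frac4{\pi^2}a^2+b^2\Big)^{1/2}.
\end{equation}
This is clear if $|b|\geq a$. If $|b|=a\sin t$ with $0\leq t\leq\pi/2$, the left side equals $\frac{2a}\pi(\cos t+t\sin t)$. Since $t\cot t\leq1-t^2/3$,
$$(\cos t+t\sin t)^2\leq1+(1+t^2/3)\sin^2t\leq1+\tfrac{\pi^2}4\sin^2t,$$
which proves \eqref{cos}.

Let $\lambda_1$ be the largest and $\lambda_2$ the smallest coefficient. Write $\frac12(x_1^2+x_2^2)=\rho$ and $\frac12(x_1^2-x_2^2)=\rho\cos\vartheta$. Then $\rho$ has density $e^{-\rho}$, $\vartheta$ is uniform, and they are independent. We have
$$q=d\rho\cos\vartheta+R,\qquad R=\tfrac12(\lambda_1+\lambda_2)(\rho-1)+\tfrac12\sum_{i\geq3}\lambda_i(x_i^2-1),$$
and $\|q\|^2=d^2+\|R\|^2$. Let $g=\E[(1+\rho)^{-1}]=0.5963\ldots$ be the Euler--Gompertz constant. Then $\E[\rho^2/(1+\rho)]=g$ and $\E[(\rho-1)^2/(1+\rho)]=4g-2<g$. By \eqref{cos} and the Cauchy--Schwarz inequality,
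$$(\E|q|)^2\leq\E[1+\rho]\ \E\Big[\frac{4\pi^{-2}d^2\rho^2+R^2}{1+\rho}\Big]\leq2g\big(\|q\|^2-(1-4\pi^{-2})d^2\big).$$
Multiplying by $d^2$ and maximizing in $d$, we get
\[
(d\,\E|q|)^2\leq\frac{g}{2(1-4\pi^{-2})}\|q\|^4\leq0.502\,\|q\|^4\leq0.71^2\|q\|^4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Put $\mu=p-2$ and $\kappa=0.9|\mu|$, so that $\alpha<1-\kappa$. By Lemma \ref{transfer}, it suffices to show that an entire $p$-harmonic function $h$ with $|Dh(x)|\leq C(1+|x|)^\alpha$ is affine. We may assume that $\mu\neq0$.

In our range of $p$, $p$-harmonic functions belong to $W^{2,2}_{\rm loc}$ and satisfy $\|D^2h\|_{L^2(B_1)}\leq C(n,p)\|h\|_{L^\infty(B_2)}$; see \cite{MW} or \cite[Theorem 1.2]{AR}. Let $U(s,x)=e^{-2s}h(e^sx)$ for $s\geq0$. Scaling this estimate and summing over dyadic annuli, we get
\begin{equation}\label{decay}
\|U(s)\|+\|DU(s)\|+\|D^2U(s)\|\leq C(h)e^{(\alpha-1)s}.
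\end{equation}
Since $D^2h=0$ almost everywhere on $\{Dh=0\}$, we have $\Delta U=-\mu\tau$ almost everywhere, where $\tau=D^2U\nu\cdot\nu$ for a measurable unit vector field $\nu$.

Denote by a subscript $\ell$ the projection onto the Hermite polynomials of degree $\ell$, that is, onto the eigenspace of $x\cdot D-\Delta$ with eigenvalue $\ell$. From $\partial_sU=x\cdot DU-2U$ we obtain
\begin{equation}\label{ode}
\partial_sU_\ell=(\ell-2)U_\ell-\mu\tau_\ell .
\end{equation}
By \eqref{decay}, $U_\ell(s)=\mu\int_s^\infty e^{-(\ell-2)(s'-s)}\tau_\ell(s')\,ds'$ for $\ell\geq2$. In the norm $\wn{V}^2=\int_0^\infty e^{2\kappa s}\|V(s)\|^2ds$, Young's inequality gives
\begin{equation}\label{young}
(\ell-2+\kappa)\wn{U_\ell}\leq|\mu|\,\wn{\tau_\ell}.
\end{equation}
The numbers $a=\wn{U_2}$ and $b=\wn{D^2U-D^2U_2}$ are finite by \eqref{decay}, and $b^2=\sum_{\ell\geq3}\ell(\ell-1)\wn{U_\ell}^2$. The ratio $\ell(\ell-1)/(\ell-2+\kappa)^2$ decreases for $\ell\geq3$, and $(1+\kappa)^2/(6\mu^2)\geq19$. Therefore \eqref{young} implies
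\begin{equation}\label{low}
\sum_{\ell\geq2}\wn{\tau_\ell}^2\geq0.81a^2+19b^2.
\end{equation}

For fixed $s$ the matrix $D^2U_2$ is constant. Let $m(s)\pm d(s)$ be its extreme eigenvalues. Then
\begin{equation}\label{center}
|\tau-m(s)|\leq d(s)+|D^2U-D^2U_2|.
\end{equation}
Since $d(s)\leq\|U_2(s)\|$ by Lemma \ref{chaos}, the left side of \eqref{low} is at most $(a+b)^2$. Thus
\begin{equation}\label{ab}
18b^2\leq0.19a^2+2ab.
\end{equation}
Next, multiply \eqref{ode} for $\ell=2$ by $e^{2\kappa s}U_2$ and integrate. Using $\E U_2=0$, \eqref{center} and Lemma \ref{chaos}, we find
$$\kappa a^2+\tfrac12\|U_2(0)\|^2=\mu\int_0^\infty e^{2\kappa s}\,\E[(\tau-m)U_2]\,ds\leq|\mu|(0.71a^2+ab).$$
Hence $0.19a\leq b$, and \eqref{ab} gives $18b^2\leq3ab\leq16b^2$. So $a=b=0$, and $h$ is affine.

The last assertion of the theorem follows from $1/(1+t)<1-0.9t$ for $0<t<1/9$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
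Fix a ball $B\subset\subset\Omega$, and let $f_j$ be mollifications of $f$. Let $u_j$ be the weak solution of $-\Delta_pu_j=f_j$ in $B$ with $u_j-u\in W^{1,p}_0(B)$. Since $u$ is locally bounded, the functions $u_j$ are uniformly bounded, and they converge to $u$ in $W^{1,p}(B)$. By the comparison principle, they are viscosity solutions of \eqref{eq} with $\gamma=p-2$ and right hand side $f_j$. Apply Theorem \ref{th1} with $p_0=2$, or Theorem \ref{th2}, and pass to the limit in \eqref{est}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{flat}}\label{app}

We apply the maximum principle to a function of two points. Two-point functions that measure the deviation from a tangent plane were used by Andrews \cite{An} for mean curvature flow. The two choices of directions in Step 3 are analytic versions of the synchronous and reflection couplings of diffusions \cite{LR}.

Fix
$$\kappa=\frac1{40},\qquad E=\frac{16}\kappa,\qquad\eps_1=\min\Big\{\frac{\eta^2}2,\frac\kappa2,p_0-1\Big\}.$$
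We choose, in this order, a large $\Theta=\Theta(p_0)$, a small $\lambda=\lambda(p_0,\eta)\in(0,\frac12)$, and a large $N_1$. Constants denoted by $C_1$ may depend on $p_0$, $\eta$ and $\Theta$, but not on $\lambda$ or $N$. Constants denoted by $c$, $C$ do not depend on $\Theta$.

Let $G$ be the continuous function on $[0,\infty)$ with $G(0)=0$, $G'(\eps)=\lambda e^{\Theta(\eps-E)}$ for $\eps<E$, and $G$ constant on $[E,\infty)$. Thus $0<G'\leq\lambda$ and $G''=\Theta G'$ on $[0,E)$. Define
$$\phi(z,\xi,\eps)=\big(\eps^2(\xi\cdot z)^2+\kappa\eps|\xi\wedge z|^2\big)^{1/2},\qquad|\xi\wedge z|^2=|\xi|^2|z|^2-(\xi\cdot z)^2.$$
For $u\in\mathcal H$, $A(x)>0$ and $y\neq x$, write $z=y-x$, $\xi=Du(x)$, $A=A(x)$, $r=r(x)$ and $Z=Z(x,y)$. Define $\eps\geq0$ by $\phi(z,\xi,\eps)=Z_+$. On the set of triples $(u,x,y)$ with $\eps\geq\eps_1/P$, consider
$$\Psi=G(\eps)-\alpha\log\frac{PZ}{Ar}.$$
Both $\eps$ and $\Psi$ are invariant under the scaling of $\mathcal H$. On this set $PZ/A\geq\eps_1|z|_x$. If $N>1/\eps_1$, Lemma \ref{local} therefore forces
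\begin{equation}\label{lower}
\frac{PZ}A\geq\eps_1|z|_x>\frac{c_1\eps_1}Nr.
\end{equation}
We claim that
\begin{equation}\label{claim}
\Psi\leq\Psi_0:=G(\eps_1/P)+\alpha\log\frac N{c_1\eps_1}.
\end{equation}

Let us first deduce the lemma. Whenever $\eps\leq2\eps_1/P$, we have $PZ/A\leq\sqrt{2\eps_1}|z|_x\leq\eta|z|_x$. If $\eps=2\eps_1/P$, then \eqref{claim} gives
$$\log\frac{|z|_x}r\geq\log\frac{PZ}{Ar}\geq N\eps_1G'(0)-\log\frac N{c_1\eps_1}>\beta N,\qquad\beta:=\tfrac12\eps_1G'(0),$$
for large $N$. By \eqref{lower}, $\eps<\eps_1/P$ for $y$ near $x$. By continuity along rays, $\eps<2\eps_1/P$ whenever $0<|z|_x\leq e^{\beta N}r$. This is the upper bound for $Z$ in the lemma. The lower bound follows by considering $-u$.

It remains to prove \eqref{claim}. Suppose that $\sup\Psi>\Psi_0$.

\medskip
\noindent\textbf{Step 1: The maximum point.}
Where $\Psi>0$ we have
\begin{equation}\label{upper}
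PZ/A\leq re^{G(\eps)/\alpha}.
\end{equation}
Normalize a maximizing sequence by $x=0$, $u(0)=0$ and $A(0)=1$. Since $G$ is bounded, \eqref{lower} and \eqref{upper} keep $y$ in a compact subset of $\R^n\setminus\{0\}$. By compactness, the supremum is attained at some triple $(u,x_*,y_*)$. At this triple $\eps>\eps_1/P$, by \eqref{lower} and the definition of $\Psi_0$.

We also have $\eps<E$. Otherwise $Z\geq\sqrt{\kappa E}A|z|=4A|z|$. Then, for a noncritical point $y'$ on the segment from $x_*$ to $y_*$, \eqref{norms} and \eqref{upper} give $|y'-x_*|_{y'}\leq Cre^{G(E)/\alpha}$. By \eqref{static}, $A(y')\leq(CN)^\alpha e^{\lambda E}A\leq2A$ for small $\lambda$ and large $N$. Hence $Z\leq3A|z|$, a contradiction.

At the maximum point put $\theta=\alpha\phi_\eps/(G'\phi)$. Since $\phi_\eps\leq\phi/\eps$,
$$0<\theta\leq\frac1{N\eps_1G'(0)}\leq\lambda$$
for large $N$. So $G(\eps)-\alpha\log\phi$ has positive $\eps$-derivative there. The implicit function theorem gives a smooth function $\hat\eps(x,y)$ near $(x_*,y_*)$, equal to $\eps$ at that point, such that
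\begin{equation}\label{implicit}
G(\hat\eps)+(1+\alpha)w(x)-\alpha\log\hat\phi=\text{const},\qquad\hat\phi(x,y):=\phi(y-x,Du(x),\hat\eps(x,y)).
\end{equation}
Maximality of $\Psi$ means that $\eps(x,y)\leq\hat\eps(x,y)$ nearby. Hence
\begin{equation}\label{touch}
u(y)\leq\varphi(x,y):=u(x)+Du(x)\cdot(y-x)+\hat\phi(x,y),
\end{equation}
with equality at $(x_*,y_*)$. From now on all quantities are evaluated at this point.

\medskip
\noindent\textbf{Step 2: First order conditions.}
Multiplying $u$ by a positive constant and dilating the variables changes only the constant in \eqref{implicit}. So in the computation we may assume that $A=1$ and $\phi=\eps$. Then $\xi=\nu$ and
$$z=t\nu+\sqrt{\eps/\kappa}\,s\tau,\qquad t^2+s^2=1,\quad s\geq0,$$
for a unit vector $\tau\perp\nu$. We have
\begin{equation}\label{phi1}
\phi_z=\eps t\nu+\sqrt{\kappa\eps}\,s\tau,\qquad\phi_\eps=1-s^2/2\in[\tfrac12,1].
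\end{equation}
Let $\zeta=Du(y_*)$. By \eqref{touch}, $D_x\varphi=0$ and $D_y\varphi=\zeta$. By \eqref{implicit}, $\phi_\eps D_y\hat\eps=\theta D_y\hat\phi$. Therefore
\begin{equation}\label{zeta}
\zeta=\nu+\frac{\phi_z}{1-\theta},\qquad|\zeta-\nu|\leq C\sqrt\eps.
\end{equation}

We show that
\begin{equation}\label{t}
t\leq-\kappa/8.
\end{equation}
If $\zeta\neq0$, then \eqref{norms} and \eqref{zeta} give
$$|z|_{y_*}\leq C(1+\sqrt{P\eps})\leq C_1P\eps=C_1PZ/A.$$
The inequality between the outer terms does not depend on the normalization. In the original variables we combine it with \eqref{static} and \eqref{upper}, and obtain for large $N$
$$\log|\zeta|=\log\frac{A(y_*)}{A(x_*)}\leq G(\eps)+\alpha\log(C_1N)\leq\Big(\lambda+\frac{\log(C_1N)}{N\eps_1}\Big)\eps\leq2\lambda\eps.$$
For small $\lambda$ we conclude that $|\zeta|^2\leq1+\kappa\eps/2$, and this is also true if $\zeta=0$. Inserting \eqref{phi1} and \eqref{zeta}, we find $2t+\kappa s^2\leq\kappa/2$. That is, $t(2-\kappa t)\leq-\kappa/2$, which implies \eqref{t}.

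\medskip
\noindent\textbf{Step 3: The viscosity inequality.}
For $\delta>0$, the function $\varphi(x,y_*)+\delta|x-x_*|^2$ has a nondegenerate local minimum at $x_*$. So the local minimum value $\varphi_\delta(y)$ of $x\mapsto\varphi(x,y)+\delta|x-x_*|^2$ is smooth near $y_*$. It touches $u$ from above at $y_*$, and
$$D^2\varphi_\delta\,Y\cdot Y\leq D^2\varphi[(X,Y)]^2+2\delta|X|^2\qquad\text{for all }X,Y\in\R^n.$$
Here $D^2\varphi[V]^2$ is the second derivative in the direction $V$. Apply (P3) to $\varphi_\delta$ and let $\delta\to0$ along a subsequence. We obtain a unit vector $\bar\nu$, equal to $\zeta/|\zeta|$ if $\zeta\neq0$, such that
\begin{equation}\label{visc}
\sum_iD^2\varphi[(X_i,Y_i)]^2\geq0\qquad\text{whenever }\sum_iY_i\otimes Y_i=a(\bar\nu).
\end{equation}
In all cases $|\bar\nu-\nu|\leq2|\zeta-\nu|\leq C\sqrt\eps$.

Write $\bar\nu=\cos\vartheta\,\nu+\sin\vartheta\,\tau'$ with $\vartheta\in[0,\pi]$ and a unit vector $\tau'\perp\nu$, taking $\tau'=\tau$ if $\zeta\neq0$. We choose
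$$X_1=\sqrt P\,\nu,\quad Y_1=\pm\sqrt P\,\bar\nu,\qquad X_2=\tau',\quad Y_2=-\sin\vartheta\,\nu+\cos\vartheta\,\tau',$$
and let $X_i=Y_i$, $3\leq i\leq n$, be an orthonormal basis of $\{\nu,\tau'\}^\perp$. The sign will be fixed in Step 5. Put
$$z_i=Y_i-X_i,\qquad k_i=\frac{\phi_z\cdot X_i}{\phi_\eps},\qquad\mathcal Q_i=D^2\phi[(z_i,0,k_i)]^2-\Theta\phi_\eps k_i^2,\qquad\mathcal Q=\sum_i\mathcal Q_i,$$
where $D^2\phi$ is the Hessian in the variables $(z,\xi,\eps)$.

\medskip
\noindent\textbf{Step 4: Lower bound for $\mathcal Q$.}
We prove that, for either sign,
\begin{equation}\label{Qlow}
\mathcal Q\geq-C_1\lambda P\eps.
\end{equation}

Let $\|h\|^2=(h\cdot\nu)^2+|\Pi h|^2/\eps$. Since $\eps\leq E$, the bilinear map $(h,h')\mapsto(h\cdot h',\sqrt{\kappa/\eps}\,h\wedge h')$ is bounded by $C\|h\|\|h'\|$. Its value at $(\xi,z)$ has length $\phi/\eps=1$, and $\|\xi\|+\|z\|\leq C$. Hence
\begin{equation}\label{phibound}
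\big|D^j\phi[(h,h',k)]^j\big|\leq C\eps\big(\|h\|+\|h'\|+|k|/\eps\big)^j,\qquad j=1,2.
\end{equation}
From $|\bar\nu-\nu|\leq C\sqrt\eps$, \eqref{phi1} and $P\eps\geq\eps_1$, we also get
\begin{equation}\label{sizes}
\sum_i\|z_i\|^2\leq CP,\qquad\sum_i\big((\phi_z\cdot X_i)^2+(\phi_z\cdot Y_i)^2\big)\leq C(\eps+P\eps^2)\leq C_1P\eps^2.
\end{equation}

For a function $g(x,y)$, let $\partial_ig$ be its derivative in the direction $(X_i,Y_i)$, let $\partial g=(\partial_ig)_i$, and let
$$\mathcal Gg=\sum_iD^2g[(X_i,Y_i)]^2+b\cdot D_xg.$$
Since $\sum_iX_i\otimes X_i=a(\nu)$, the operator $\mathcal G$ agrees with $\mathcal L$ on functions of $x$. Put $\Lambda^2=|D\nu\,\sigma|^2/\eps$. We have $\partial_i\xi=(\partial_iw)\nu+\partial_i\nu$ and $D\nu\,\sigma\nu=\sqrt P\,\Pi Dw$. Together with \eqref{lin}, this gives
\begin{equation}\label{Lam}
\sum_i\|\partial_i\xi\|^2=|\partial w|^2+\Lambda^2,\qquad\mathcal Gw=\eps\Lambda^2-|\partial w|^2,\qquad|b\cdot\phi_z|\leq C\eps\sqrt P\Lambda.
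\end{equation}

The relation $\partial_i\varphi=\zeta\cdot Y_i$, the chain rule for $\hat\phi$, and \eqref{implicit} give, in turn,
\begin{align*}
\partial_i\hat\phi&=(1-\theta)^{-1}\phi_z\cdot Y_i-z\cdot\partial_i\xi,\\
\phi_\eps(\partial_i\hat\eps-k_i)&=\theta(1-\theta)^{-1}\phi_z\cdot Y_i-(z+\phi_\xi)\cdot\partial_i\xi,\\
(1+\alpha)\partial_iw&=G'\big(\theta\,\partial_i\hat\phi/\phi_\eps-\partial_i\hat\eps\big).
\end{align*}
The vectors $(z\cdot\partial_i\xi)_i$ and $(\phi_\xi\cdot\partial_i\xi)_i$ have length at most $C(|\partial w|+\eps\Lambda)$. So the three identities and \eqref{sizes} imply $|\partial w|\leq C_1G'(\eps\sqrt P+\eps\Lambda+|\partial w|)$. For small $\lambda$ the last term can be absorbed. With $k=(k_i)_i$ we obtain
\begin{equation}\label{first}
|\partial w|\leq C_1G'\eps(\sqrt P+\Lambda),\qquad|\partial\hat\eps-k|\leq C_1\eps(\lambda\sqrt P+\Lambda).
\end{equation}

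We turn to second derivatives. By \eqref{visc}, \eqref{lin}, $D_x\varphi=0$ and $b\cdot\xi=0$,
$$0\leq\mathcal G\varphi=2\sum_i\partial_i\xi\cdot z_i+\mathcal G\hat\phi,\qquad\mathcal G\hat\phi=\sum_iD^2\phi[(z_i,\partial_i\xi,\partial_i\hat\eps)]^2-b\cdot\phi_z+\phi_\eps\mathcal G\hat\eps.$$
Apply $\mathcal G$ to \eqref{implicit} and discard the nonnegative term $\alpha|\partial\hat\phi|^2/\phi^2$. This gives
$$\phi_\eps\mathcal G\hat\eps\leq\theta\,\mathcal G\hat\phi-\Theta\phi_\eps|\partial\hat\eps|^2-\frac{(1+\alpha)\phi_\eps}{G'}\big(\eps\Lambda^2-|\partial w|^2\big).$$
Combining these relations, we find
\begin{align*}
0\leq{}&\sum_iD^2\phi[(z_i,\partial_i\xi,\partial_i\hat\eps)]^2-\Theta\phi_\eps|\partial\hat\eps|^2\\
&+2(1-\theta)\sum_i\partial_i\xi\cdot z_i-b\cdot\phi_z+\frac{2|\partial w|^2}{G'}-\frac{\eps\Lambda^2}{2\lambda}.
\end{align*}
By \eqref{phibound}--\eqref{first}, the right side of the first line differs from $\mathcal Q$ by at most $C_1\eps(\lambda P+\sqrt P\Lambda+\Lambda^2)$. The same bound holds for the first three terms of the second line, where we use $|\sum_i\partial_i\xi\cdot z_i|\leq C\sqrt P(|\partial w|+\eps\Lambda)$. Hence
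$$0\leq\mathcal Q+C_1\eps\big(\lambda P+\sqrt P\Lambda+\Lambda^2\big)-\frac{\eps\Lambda^2}{2\lambda}.$$
Since $C_1\sqrt P\Lambda\leq C_1^2\lambda P+\Lambda^2/(4\lambda)$, this proves \eqref{Qlow} for small $\lambda$.

\medskip
\noindent\textbf{Step 5: Upper bound for $\mathcal Q$.}
We show that, if $\Theta=\Theta(p_0)$ is large, then for one of the two signs
\begin{equation}\label{Qup}
\mathcal Q\leq-cP\eps.
\end{equation}
Note that $k_1=\sqrt P\eps t/\phi_\eps<0$.

Suppose first that $\eps>\kappa/128$. By \eqref{phibound} and \eqref{sizes}, $\sum_iD^2\phi[(z_i,0,k_i)]^2\leq CP\eps$. By \eqref{t}, $\phi_\eps k_1^2\geq cP\eps$. So \eqref{Qup} holds for large $\Theta$.

Now let $\eps\leq\kappa/128$. Then $\zeta\cdot\nu\geq\frac12$, so $\tau'=\tau$, $\cos\vartheta>0$, and $\mathcal Q_i=0$ for $i\geq3$. By \eqref{zeta} and \eqref{t}, for some $\ell\in(0,4]$,
$$\sin\vartheta=\ell\sqrt{\kappa\eps}\,s,\qquad0\leq1-\cos\vartheta\leq16\kappa\eps s^2\leq\kappa|t|.$$
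If $z_i=h_1\nu+\sqrt{\eps/\kappa}\,h_2\tau$, direct differentiation of $\phi$ gives
\begin{equation}\label{Qi}
\mathcal Q_i=\eps(sh_1-th_2)^2+k_i\big(t(2+s^2)h_1+s^3h_2\big)-\Big(\frac{s^4}{4\eps}+\Theta\phi_\eps\Big)k_i^2.
\end{equation}
For $i=2$ we have $k_2=\sqrt{\kappa\eps}\,s/\phi_\eps$, $|h_1|\leq4k_2$ and $|h_2|\leq k_2$. So $\mathcal Q_2\leq(C-\Theta/2)k_2^2\leq0$ for large $\Theta$. For $i=1$ there are two cases.

If $s\geq\frac12$, we take the plus sign. Then $(h_1,h_2)=\sqrt P(\cos\vartheta-1,\ \ell\kappa s)$, and $|sh_1-th_2|\leq5\kappa\sqrt P|t|s=\sqrt P|t|s/8$. The middle term of \eqref{Qi} is nonpositive, since $k_1<0$, $t<0$ and $h_1\leq0\leq h_2$. By \eqref{t},
$$\mathcal Q_1\leq P\eps t^2s^2\Big(\frac1{64}-\frac{s^2}4\Big)\leq-cP\eps.$$

If $s<\frac12$, we take the minus sign. Then $(h_1,h_2)=-\sqrt P(1+\cos\vartheta,\ \ell\kappa s)$ and $t^2\geq\frac34$, so
$$\frac{\mathcal Q_1}{P\eps}\leq\Big(2s+\frac s{10}\Big)^2+\frac1{\phi_\eps}\Big(-2t^2+\frac{s^4}{10}\Big)\leq1.11-1.49<-\frac13.$$

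This proves \eqref{Qup}. For small $\lambda$, the bounds \eqref{Qlow} and \eqref{Qup} contradict each other. Hence \eqref{claim} holds, and Lemma \ref{flat} is proved.\qed

\begin{thebibliography}{99}

\bibitem{An} B.~Andrews, \emph{Noncollapsing in mean-convex mean curvature flow}, Geom. Topol. 16 (2012), 1413--1418.

\bibitem{ART} D.~J. Ara\'ujo, G.~Ricarte and E.~V. Teixeira, \emph{Geometric gradient estimates for solutions to degenerate elliptic equations}, Calc. Var. Partial Differential Equations 53 (2015), 605--625.

\bibitem{ATU1} D.~J. Ara\'ujo, E.~V. Teixeira and J.~M. Urbano, \emph{A proof of the $C^{p'}$-regularity conjecture in the plane}, Adv. Math. 316 (2017), 541--553.

\bibitem{ATU2} D.~J. Ara\'ujo, E.~V. Teixeira and J.~M. Urbano, \emph{Towards the $C^{p'}$-regularity conjecture in higher dimensions}, Int. Math. Res. Not. IMRN (2018), 6481--6495.

\bibitem{APR} A.~Attouchi, M.~Parviainen and E.~Ruosteenoja, \emph{$C^{1,\alpha}$ regularity for the normalized $p$-Poisson problem}, J. Math. Pures Appl. 108 (2017), 553--591.

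\bibitem{AR} A.~Attouchi and E.~Ruosteenoja, \emph{Remarks on regularity for $p$-Laplacian type equations in non-divergence form}, J. Differential Equations 265 (2018), 1922--1961; arXiv:1710.07506.

\bibitem{CC} L.~A. Caffarelli and X.~Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc. Colloq. Publ. 43, 1995.

\bibitem{Co} H.~O. Cordes, \emph{\"Uber die erste Randwertaufgabe bei quasilinearen Differentialgleichungen zweiter Ordnung in mehr als zwei Variablen}, Math. Ann. 131 (1956), 278--312.

\bibitem{DB} E.~DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983), 827--850.

\bibitem{IS} C.~Imbert and L.~Silvestre, \emph{$C^{1,\alpha}$ regularity of solutions of some degenerate fully non-linear elliptic equations}, Adv. Math. 233 (2013), 196--206.

\bibitem{IL} H.~Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

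\bibitem{IM} T.~Iwaniec and J.~J. Manfredi, \emph{Regularity of $p$-harmonic functions on the plane}, Rev. Mat. Iberoamericana 5 (1989), 1--19.

\bibitem{JLM} P.~Juutinen, P.~Lindqvist and J.~J. Manfredi, \emph{On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation}, SIAM J. Math. Anal. 33 (2001), 699--717.

\bibitem{LL} S.-C. Lee and T.~Lee, \emph{The $C^{p'}$-regularity conjecture near $p=2$}, arXiv:2609.09966.

\bibitem{Le} J.~L. Lewis, \emph{Regularity of the derivatives of solutions to certain degenerate elliptic equations}, Indiana Univ. Math. J. 32 (1983), 849--858.

\bibitem{LR} T.~Lindvall and L.~C.~G. Rogers, \emph{Coupling of multidimensional diffusions by reflection}, Ann. Probab. 14 (1986), 860--872.

\bibitem{MWZ} D.~Ma, P.~Wang and H.~Zhu, \emph{The $C^{p'}$-regularity conjecture at large exponents}, arXiv:2612.05326.

\bibitem{MW} J.~J. Manfredi and A.~Weitsman, \emph{On the Fatou theorem for $p$-harmonic functions}, Comm. Partial Differential Equations 13 (1988), 651--668.

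\bibitem{Oh} J.~Oh, \emph{Sharp regularity of $p$-harmonic functions near $p=2$}, arXiv:2612.13058.

\bibitem{Sa} O.~Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007), 557--578.

\bibitem{STU} A.~Sobral, E.~V. Teixeira and J.~M. Urbano, \emph{Qualitative-to-quantitative regularity for degenerate equations}, arXiv:2610.13137.

\bibitem{To} P.~Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984), 126--150.

\bibitem{Ur} N.~N. Ural'tseva, \emph{Degenerate quasilinear elliptic systems}, Zap. Nau\v cn. Sem. Leningrad. Otdel. Mat. Inst. Steklov. (LOMI) 7 (1968), 184--222.

\end{thebibliography}

\end{document}
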